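\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{step}[theorem]{Step}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LI}{\Lambda_{\mathrm I}}
\newcommand{\LP}{\Lambda_{\mathrm P}}
\newcommand{\LF}{\Lambda_{\mathrm F}}
\newcommand{\GI}{\Gamma_{\mathrm I}}
\newcommand{\GP}{\Gamma_{\mathrm P}}
\newcommand{\GF}{\Gamma_{\mathrm F}}
\newcommand{\bS}{\bar\Sigma}

\begin{document}

\title[Maximal symmetry in $\T^3$ for every genus]
{The maximal symmetry of surfaces of every genus in the 3-dimensional torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

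\begin{abstract}
For every $g>1$ we determine the largest order of a finite group acting on the 3-torus with an invariant closed surface of genus $g$. We do this with and without orientation hypotheses, and also for non-orientable surfaces. In the orientation-preserving case we solve the same problem for Heegaard surfaces, and we extend the classification of Wang and Zimmermann from order $12(g-1)$ to all orders greater than $4(g-1)$, except for one knotted type. For that type we find all genera, and show that each carries infinitely many actions. Our formula disproves a conjecture of Bai, Robins, Wang and Wang.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
We work in the smooth category, with faithful actions of finite groups. The closed orientable surface of genus $g>1$ is denoted by $\Sigma_g$, and the connected sum of $g>2$ projective planes by $\Pi_g$. Throughout, $n$ is a positive integer and $a,b$ are non-negative integers.

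\begin{definition}
Let $S$ be a closed connected surface embedded in the 3-torus $\T^3$. A group {\it acts on the pair} $(\T^3,S)$ if it acts on $\T^3$ and maps $S$ to itself. Two actions are {\it conjugate} if a diffeomorphism of $\T^3$ carries one surface and group to the other. An action is {\it oriented} if it preserves orientations of both $\T^3$ and $S$. It is {\it unknotted} if $S$ is a Heegaard surface, and {\it knotted} otherwise.
\end{definition}

\begin{definition}[\cite{BRWW}]
Let $E(S)$ be the largest order of a group acting on $(\T^3,S)$, over all embeddings of $S$. A superscript $+$ restricts to groups preserving the orientation of $\T^3$, and a subscript $+$ to groups preserving that of $S$. Thus $E^+_+(\Sigma_g)$ is the maximum for oriented actions.
\end{definition}

The bounds $84(g-1)$ for orientation-preserving actions on surfaces \cite{Hu} and $12(g-1)$ for those on handlebodies \cite{Z1} are attained only for special $g$. For surfaces in $\mathbb{S}^3$ and $\R^3$, Wang, Wang, Zhang and Zimmermann found the exact maximum in every genus \cite{WWZZ1,WWZZ2}.

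For the 3-torus, Bai, Robins, Wang and Wang \cite{BRWW} proved
\[4(g-1)\leq E^+_+(\Sigma_g)\leq 12(g-1).\]
They derived upper bounds for the other five invariants, and attained each upper bound for infinitely many $g$. Wang and Zimmermann \cite{WZ} then classified the oriented actions of order $12(g-1)$. These exist exactly when $g-1$ is $n^2$, $3n^2$, $2n^3$, $4n^3$ or $8n^3$. Our first theorem settles all remaining genera.

\begin{theorem}\label{thm:max}
Put $m=g-1$. Then $E^+_+(\Sigma_g)$ is given by the first applicable row of the following table.
\[\begin{array}{c|l}
E^+_+(\Sigma_g) & m\\ \hline
12m & n^2,\ 3n^2,\ 2n^3,\ 4n^3,\ 8n^3\\
8m & 2n^2,\ 3n^3,\ 6n^3,\ 12n^3\\
6m & 6n^2,\ a^2+ab+b^2\\
24m/5 & 5n^3,\ 20n^3,\ 80n^3\\
4m & \text{all other values}
\end{array}\]
\end{theorem}

Conjecture 1.7 in the arXiv version of \cite{BRWW} has two parts, of which \cite{WZ} proves the first. The second predicts that $E^+_+(\Sigma_g)=4(g-1)$ outside the values of finitely many quadratic and cubic functions of $n$. The third row of the table refutes this.

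\begin{corollary}\label{cor:conj}
The set of $g$ with $E^+_+(\Sigma_g)>4(g-1)$ has density zero, but it is not covered by the values at integers of finitely many quadratic and cubic polynomials in one variable.
\end{corollary}

Theorem \ref{thm:max} follows from a classification. If $\Sigma_g/G$ is a sphere, we call the list of indices of its cone points the {\it signature} of the action.

\begin{theorem}\label{thm:class}
The oriented actions on $(\T^3,\Sigma_{m+1})$ of order greater than $4m$ have exactly the following signatures and values of $m$.
\[\begin{array}{c|c|l|l}
\text{signature} & \text{order} & m\ \text{(unknotted)} & m\ \text{(knotted)}\\ \hline
(2,2,2,3) & 12m & 2n^3,\,4n^3,\,8n^3 & n^2,\,3n^2;\ \ 2n^3,\,4n^3,\,8n^3\ (6\nmid n)\\
(2,2,2,4) & 8m & 3n^3,\,6n^3,\,12n^3 & n^2,\,n^2,\,2n^2,\,2n^2\\
(2,2,2,6) & 6m & \text{none} & 2n^2,\,6n^2\\
(2,2,3,4) & 24m/5 & 5n^3,\,20n^3,\,80n^3 & \text{none}\\
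(2,2,3,3) & 6m & 2n^3,\,4n^3,\,8n^3 & a^2+ab+b^2,\,2n^3,\,4n^3,\,8n^3
\end{array}\]
In the three middle rows, each entry gives exactly one conjugacy class for each $n$, and repeated entries give different classes. In the last row, the unknotted actions are precisely the restrictions of the unknotted actions of the first row to subgroups of index two, and each $m$ in the last column carries infinitely many conjugacy classes of knotted actions.
\end{theorem}

The first row, together with its conjugacy classes, is \cite[Theorem 1.3]{WZ}, and we quote it. We do not enumerate the infinitely many knotted actions in the last row. Since knotted actions of order $4m$ exist for all $m$, the table also gives the maximal order for knotted surfaces in every genus. For unknotted surfaces it extends \cite[Corollary 1.4]{WZ}.

\begin{corollary}\label{cor:minimal}
Every unknotted oriented action of order greater than $4(g-1)$ is conjugate to an isometric action on a flat 3-torus for which the invariant surface is minimal.
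\end{corollary}

For Heegaard surfaces the maximal order can be much smaller than $4m$, so it needs a separate argument.

\begin{theorem}\label{thm:Heegaard}
Let $m=g-1\geq2$, and let $U(m)$ be the largest order of an unknotted oriented action on $(\T^3,\Sigma_g)$.

(1) If $\gcd(m,6)>1$, then $U(m)=12m$ for $m=2n^3,4n^3,8n^3$; $U(m)=8m$ for $m=3n^3,6n^3,12n^3$; $U(m)=24m/5$ for $m=5n^3,20n^3,80n^3$; and $U(m)=4m$ otherwise.

(2) If $\gcd(m,6)=1$ and $p$ is the least prime factor of $m$, then
\[U(m)=\max\bigl(\{12m/p\}\cup\{24n^3 : n^3\mid m,\ m/n^3\neq1,7\}\bigr).\]
\end{theorem}

Finally we remove the orientation hypotheses, and so compute all six invariants of \cite{BRWW}. The surface $\Pi_g$ embeds in $\T^3$ only when $g$ is even.

\begin{theorem}\label{thm:general}
(1) For all $g>1$ we have $E(\Sigma_g)=2E^+(\Sigma_g)=2E_+(\Sigma_g)$. If $g$ is even, then $E^+(\Sigma_g)=E^+_+(\Sigma_g)$. If $g$ is odd and $m=g-1$, then, taking the first applicable case,
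\[E^+(\Sigma_g)=\begin{cases}24m & m=2n^3,\ 4n^3,\ 8n^3,\\ 12m & m=n^2,\ 3n^2,\\ 8m&\text{otherwise.}\end{cases}\]

(2) For all even $g>2$ we have $E(\Pi_g)=2E^+(\Pi_g)$, and
\[E^+(\Pi_g)=\begin{cases}12(g-2) & g-2=2n^3\text{ or }8n^3\text{ with }n\text{ odd},\\ 4(g-2)&\text{otherwise.}\end{cases}\]
\end{theorem}

We use orbifolds as in \cite{BMP}. Following \cite{WZ}, we divide by all translations in the group. What remains is a crystallographic point group, which for a large action acts on a surface of small genus. This splits the problem in two.

\begin{step}\label{step:one}
List the possible point groups, and use their action on the homology of the small surface to restrict the degree of the covering.
\end{step}

\begin{step}\label{step:two}
Decide which of these possibilities occur, and in how many ways.
\end{step}

Step \ref{step:one} is carried out in Section \ref{sec:point}. It needs no list of Euclidean 3-orbifolds, which is why it also works for orientation-reversing groups. Sections \ref{sec:construct} and \ref{sec:classify} complete Step \ref{step:two}, using the reduction to singular edges from \cite{WWZZ1,WZ}. Theorems \ref{thm:Heegaard} and \ref{thm:general} are proved in Sections \ref{sec:Heegaard} and \ref{sec:general}, and Section \ref{sec:example} contains an example.

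\section{List the point groups}\label{sec:point}
Let $G$ act on $(\T^3,\Sigma)$, where $\Sigma=\Sigma_{m+1}$. Every finite group action on $\T^3$ preserves a flat metric, and every one on a 3-ball is conjugate to a linear action \cite{MS,DL}. So we may write $\T^3=\R^3/T$ and $G=\Gamma/T$, where $\Gamma$ is a space group and $T$ is a lattice normal in $\Gamma$. Fixed sets of isometries are flat, so $G$ acts faithfully on $\Sigma$.

\begin{definition}\label{def:data}
Let $P$ be the point group of $\Gamma$, that is, its group of linear parts. Let $L$ be the lattice of those translations in $\Gamma$ which preserve the orientation of $\Sigma$, and put $j=[L:T]$. Let $\bS\subset\R^3/L$ be the quotient of $\Sigma$ by the free action of $L/T$, and let $k+1$ be its genus. Let $M\subset L$ be the image of $\pi_1(\bS)$.
\end{definition}

This notation is kept throughout. The groups $L$, $T$ and $M$ are $P$-invariant. Since $\Sigma$ is a connected $j$-fold covering of $\bS$,
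\begin{equation}\label{eq:cover}
m=kj,\qquad M+T=L,\qquad j=[M:M\cap T].
\end{equation}
If $L$ contains all translations of $\Gamma$, as it does for an oriented action, then $P=\Gamma/L$ acts on $(\R^3/L,\bS)$, and
\begin{equation}\label{eq:order}
|G|=|P|\,j=|P|\,m/k.
\end{equation}

The point groups in $SO(3)$ are the cyclic groups $C_q$ and the dihedral groups $D_q$ with $q\in\{1,2,3,4,6\}$, and the rotation groups $A_4\subset S_4$ of the tetrahedron and the cube. We call a point group {\it cubic} if it contains $A_4$, and then choose the cube to be $[-1,1]^3$. A non-cubic point group has an invariant axis, which we call vertical. Put
\[\LP=2\Z^3,\qquad \LI=\LP+\Z(1,1,1),\qquad \LF=\{(x,y,z)\in\LP: 4\mid x+y+z\}.\]
These lattices have bases formed by the cyclic permutations of $(2,0,0)$, $(-1,1,1)$ and $(0,2,2)$ respectively. They are invariant under all $48$ symmetries of the cube.

\begin{lemma}\label{lem:lattice}
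(1) Every $A_4$-invariant lattice is a multiple of $\LI$, $\LP$ or $\LF$. The invariant sublattices of these three are as follows.
\[\begin{array}{c|l|l}
&\text{sublattices}&\text{indices}\\ \hline
\LI & n\LI,\ n\LP,\ n\LF & n^3,\ 2n^3,\ 4n^3\\
\LP & n\LP,\ n\LF,\ 2n\LI & n^3,\ 2n^3,\ 4n^3\\
\LF & n\LF,\ 2n\LP,\ 4n\LI & n^3,\ 4n^3,\ 16n^3
\end{array}\]
In particular the index has the form $n^3$, $2n^3$ or $4n^3$, and it determines the sublattice.

(2) If a plane lattice is invariant under a rotation of order $3$, the indices of its invariant sublattices are the positive numbers $a^2+ab+b^2$.

(3) If a plane lattice is invariant under a reflection and a rotation of order $3$ (respectively $4$), the indices of its invariant sublattices are $n^2$ and $3n^2$ (respectively $n^2$ and $2n^2$). The index determines the sublattice.
\end{lemma}

\begin{proof}
The first assertion is \cite[Lemma 3.4(1)]{WZ}, and the table follows by comparing bases. In (2) and (3), identify the lattice with $R=\Z[e^{2\pi i/3}]$ or $R=\Z[i]$. The sublattices invariant under the rotation are the ideals $\alpha R$, of index $|\alpha|^2$. Invariance under the reflection means $\bar\alpha R=\alpha R$. This holds exactly when $\alpha$ is a unit times $n$ or $n\sqrt{-3}$ (respectively $n$ or $n(1+i)$).
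\end{proof}

\begin{lemma}\label{lem:horizontal}
Suppose that $P=\Gamma/L$, and that $C\subset P$ is a group of rotations about the vertical axis such that $\bS/C$ is a sphere. Then $M$ is horizontal. In particular the action is knotted.
\end{lemma}

\begin{proof}
The $C$-invariant part of $H_1(\bS;\R)$ is $H_1(\bS/C;\R)=0$. Hence $\sum_{c\in C}cv=0$ for all $v\in M$, so the vertical part of $v$ vanishes. The fundamental group of a Heegaard surface, by contrast, maps onto $T$.
\end{proof}

We use the equivariant loop theorem of Meeks and Yau \cite{MY} in the following form; compare \cite[\S2]{BRWW}.

\begin{lemma}\label{lem:loop}
Let $G$ act on a compact oriented 3-manifold, preserving orientation. Let $S$ be an invariant union of boundary components, with $S/G$ connected. If $S$ is compressible, then it has a compressing disk $D$ whose translates are pairwise equal or disjoint and whose stabilizer acts on $D$ by rotations. The image of $\partial D$ in $S/G$ is a simple closed curve which bounds no disk with at most one cone point. In particular, $S/G$ is not a sphere with at most three cone points.
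\end{lemma}

The condition on the stabilizer is obtained by passing to a parallel copy of $D$. The lemma applies to $\T^3$ cut along any invariant oriented surface that is not $\pi_1$-injective, such as $\Sigma$.

\begin{proposition}\label{pro:point}
An oriented action with $|G|>4m$ belongs to one of the following cases.
\[\begin{array}{c|c|ll|l}
\text{signature}&|G|&\text{non-cubic }(P,k)& j&\text{cubic }(P,k)\\ \hline
(2,2,2,3)&12m&(D_6,1)&n^2,\,3n^2&(S_4,2)\\
(2,2,2,4)&8m&(D_4,1)&n^2,\,2n^2&(S_4,3)\\
(2,2,2,6)&6m&(D_6,2)&n^2,\,3n^2&\\
(2,2,3,4)&24m/5&&&(S_4,5)\\
(2,2,3,3)&6m&(C_6,1),\,(D_3,1)&a^2+ab+b^2&(A_4,2),\,(S_4,4)
\end{array}\]
In the non-cubic cases $M$ is horizontal and the action is knotted. In the cubic cases $j$ is $n^3$, $2n^3$ or $4n^3$.
\end{proposition}

\begin{proof}
Let $\Sigma/G=\bS/P$ have genus $h$ and cone indices $q_i\in\{2,3,4,6\}$. The Riemann--Hurwitz formula gives
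\[0<\frac{2m}{|G|}=\frac{2k}{|P|}=2h-2+\sum_i\Bigl(1-\frac1{q_i}\Bigr)<\frac12 .\]
So $h=0$ and there are at most four cone points. By Lemma \ref{lem:loop} there are exactly four, and the inequality leaves the five signatures shown.

The group $P$ is generated by four elements of orders $q_i$ with product $1$. The groups $C_6$ and $A_4$ map onto $C_3$, so they need two indices divisible by $3$. The group $D_6$ maps onto $C_2^2$, so it needs three even indices. These remarks, the orders of the generators and the value of $|P|/k$ leave only the listed pairs $(P,k)$.

In the non-cubic cases, let $C\subset P$ be the group of all rotations about the vertical axis. Then $\bS/C$ is either $\bS/P$, or a double covering of it branched only over cone points of index $2$. There are at most three such points, so $\bS/C$ is a sphere. By Lemma \ref{lem:horizontal}, $M$ is horizontal, and hence is zero or a plane lattice. The values of $j$ now follow from \eqref{eq:cover} and Lemma \ref{lem:lattice}.
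\end{proof}

\section{Construct the surfaces}\label{sec:construct}
Regular neighborhoods are chosen invariant, and corners are rounded equivariantly.

\begin{example}\label{ex:plane}
Let $N$ be the 1-skeleton of the tiling of the plane $z=0$ by regular hexagons, squares or triangles, and let $M$ be its translation lattice. Then $k=-\chi(N/M)$ is $1$, $1$ or $2$. Place the origin so that the rotations of $\R^3$ fixing it and preserving $N$ form $D_6$, $D_4$ or $D_6$. Choose a subgroup $P$ of this group and a $P$-invariant sublattice $T'\subset M$ of index $j$. Put
\[T=T'\oplus\Z(0,0,1),\qquad \Gamma=(M+T)\rtimes P.\]
The image of $N$ in $\R^3/T$ is the connected graph $N/T'$. The boundary of its regular neighborhood has $m=kj$ and carries a knotted oriented action of order $|P|j$. We obtain the following actions.
\[\begin{array}{c|ccccc}
\text{tiles}&\text{hexagons}&\text{squares}&\text{triangles}&\text{hexagons}&\text{squares}\\ \hline
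P&D_6&D_4&D_6&C_6&D_2\\
m&n^2,\,3n^2&n^2,\,2n^2&2n^2,\,6n^2&a^2+ab+b^2&\text{arbitrary}\\
|G|&12m&8m&6m&6m&4m
\end{array}\]
In the last column $M=\Z^2$ and $T'=\Z\oplus m\Z$. The first and last columns appear in \cite{BRWW}, and the graphs in the fourth are those of the classical toroidal maps $\{6,3\}_{a,b}$ \cite{CM}. In every column, adjoining the reflection $z\mapsto-z$ doubles the order.

In the second column we may also take $T=T'\oplus\Z(c,1)$, where $c$ is the center of a square of $T'$. This lattice is again $D_4$-invariant, and the construction goes through unchanged.
\end{example}

Heegaard splittings built from Coxeter tetrahedra are used in \cite{Z2}. We need the following more flexible version.

\begin{example}\label{ex:Coxeter}
Let $Q$ be a compact Euclidean Coxeter polyhedron, and let $\Gamma$ be the orientation-preserving subgroup of its reflection group. Then $\R^3/\Gamma$ is the double of $Q$. Its singular set is the 1-skeleton, and an edge with angle $\pi/q$ has index $q$.

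Let $\gamma\subset\partial Q$ be a simple closed curve which is transverse to the 1-skeleton and meets every face. Span $\gamma$ by a disk in $Q$, and let $\mathcal F$ be the double of this disk. Each disk $D\subset\partial Q$ bounded by $\gamma$ meets the 1-skeleton in a forest, since a cycle would enclose a face. The corresponding side of $\mathcal F$ is $D\times[-1,1]$, with this forest in $D\times\{0\}$ as singular set. Vertical disks cut it into quotients of balls, so it is a handlebody orbifold. Hence $\mathcal F$ lifts to a Heegaard surface of $\R^3/T$ for every lattice $T$ normal in $\Gamma$. If $\gamma$ crosses edges of indices $q_1,\dots,q_r$, then
\begin{equation}\label{eq:curve}
k=\frac{|P|}{2}\Bigl(\sum_{i=1}^r\Bigl(1-\frac1{q_i}\Bigr)-2\Bigr).
\end{equation}
The lift of $\mathcal F$ to $\R^3$ is also invariant under the reflections in the faces of $Q$.
\end{example}

Put $\GP=\LP\rtimes S_4$, $\GF=\LF\rtimes S_4$ and $\GI=\LI\rtimes S_4$. These are the groups P432, F432 and I432. Up to similarity, they are the only orientation-preserving space groups with point group $S_4$ which contain a rotation of order $4$ \cite{Ha}. Their orbifolds are in \cite{Du}, and we describe them using the points
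\[v_0=(0,0,0),\quad v_1=(1,0,0),\quad v_2=(1,1,0),\quad v_3=(1,1,1),\quad v_4=(2,0,0).\]
The orbifolds $\R^3/\GP$ and $\R^3/\GF$ are the doubles of the Coxeter tetrahedra $\Delta=v_0v_1v_2v_3$ and $\Delta'=v_0v_4v_2v_3$. The group $\GI$ is generated by $\GP$ and the half-turn
\[\tau(x,y,z)=(1-z,1-y,1-x).\]
This half-turn preserves $\Delta$, and its axis joins the midpoint $u$ of $v_0v_3$ to the midpoint $u'$ of $v_1v_2$. So the singular set of $\R^3/\GI$ is the image of the 1-skeleton of $\Delta$ and of the two copies of $uu'$ in the double.

The {\it signature of an edge} of the singular set is that of the boundary of its regular neighborhood. Reading off the dihedral angles gives the following lemma.

\begin{lemma}\label{lem:edges}
The singular edges of the three orbifolds are as follows.
\[\begin{array}{c|l|c}
&\text{edges (with indices)}&\text{signature}\\ \hline
\GP&v_0v_1\,(4),\ v_2v_3\,(4)&(2,2,2,3)\\
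&v_0v_3\,(3),\ v_1v_2\,(2)&(2,2,4,4)\\
&v_0v_2\,(2),\ v_1v_3\,(2)&(2,3,4,4)\\ \hline
\GF&v_0v_4\,(4),\ v_2v_3\,(2)&(2,2,3,3)\\
&v_0v_2\,(2),\ v_4v_3\,(3),\ v_4v_2\,(2),\ v_0v_3\,(3)&(2,2,3,4)\\ \hline
\GI&v_0v_1\,(4),\ \text{two edges }uu'\,(2)&(2,2,2,3)\\
&v_0u\,(3),\ v_1u'\,(2)&(2,2,2,4)\\
&v_0v_2\,(2)&(2,3,4,4)
\end{array}\]
\end{lemma}

\begin{example}\label{ex:cubic}
Apply Example \ref{ex:Coxeter} to the quadrilateral in $\Delta'$ midway between $v_0v_2$ and $v_4v_3$. The signature is $(2,2,3,4)$ and $k=5$. By Lemma \ref{lem:lattice} we get unknotted actions of order $24m/5$ for $m=5n^3,20n^3,80n^3$.

The quadrilateral in $\Delta$ midway between $v_0v_3$ and $v_1v_2$ is $\tau$-invariant. Its double descends to $\R^3/\GI$, where it separates regular neighborhoods of $v_0u$ and $v_1u'$. The signature is $(2,2,2,4)$ and $k=3$. We get unknotted actions of order $8m$ for $m=3n^3,6n^3,12n^3$.

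In both cases the reflections in the faces normalize $\Gamma$ and $T$, and adjoining them doubles the order.
\end{example}

\begin{example}\label{ex:level}
The function $\cos\pi x+\cos\pi y+\cos\pi z$ is a Morse function on $\R^3/\LP$, and its zero set is a Heegaard surface of genus $3$. For $T\subset\LP$ of index $j$, the zero set in $\R^3/T$ is a Heegaard surface with $m=2j$. If a group $K$ of symmetries of the cube preserves $T$, then $(\LI\rtimes K)/T$ acts on the pair, and its order is $|K|m$.

This gives order $48m$ for $m=2n^3,4n^3,8n^3$, as in \cite{BRWW}. Taking $T=2\Z\oplus2\Z\oplus2j\Z$ and $|K|=16$ gives order $16m$ for every even $m$. The subgroup $(\LP\rtimes D_4)/T$ of the latter group acts in an oriented way, with order $4m$.
\end{example}

\section{Classify the actions}\label{sec:classify}
All actions in this section are oriented. The first lemma is standard \cite{MMZ}.

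\begin{lemma}\label{lem:shape}
Suppose that $\Sigma$ bounds a handlebody $V$ and that $\Sigma/G$ is a sphere with four cone points. Then $V/G$ is a ball, and its singular set is either two parallel arcs or an H-shaped tree, lying in an equatorial disk. Unless the signature has the form $(p,p,q,q)$, the orbifold $V/G$ is a regular neighborhood of a singular edge.
\end{lemma}

\begin{proof}
Cut $V$ along the orbit of a disk given by Lemma \ref{lem:loop}. The pieces are handlebodies, and by the last assertion of that lemma they are balls. So $V/G$ consists of two linear quotients of balls, glued along a disk with at most one cone point. This gives the two shapes.
\end{proof}

\begin{lemma}\label{lem:handlebody}
If $|G|>4m$ and the signature is not $(2,2,3,3)$, then $\Sigma$ bounds a handlebody.
\end{lemma}

\begin{proof}
By Proposition \ref{pro:point}, $P$ is not cyclic, so it fixes no nonzero class in $H_2(\T^3)$. Hence $\Sigma$ separates $\T^3$ into invariant pieces $X$ and $Y$. Say that $\Sigma$ compresses in $X$. Take a disk as in Lemma \ref{lem:loop}, with stabilizer of order $d$. Attach 2-handles to $Y$ along its orbit, obtaining a connected invariant manifold $W$. Then $\partial W=S_1\sqcup S_2$, where $S_i/G$ is a sphere with indices $(p_i,q_i,d)$, and $p_1,q_1,p_2,q_2$ form the signature. Our hypothesis on the signature implies
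\[\{p_1,q_1\}\neq\{p_2,q_2\}.\]
It also implies $d>1$, since $d=1$ would force $p_i=q_i$ for both $i$. By Lemma \ref{lem:loop}, each $S_i$ consists of spheres or of incompressible tori.

Every sphere in $\partial W$ bounds a ball in $\T^3$. Suppose that one such ball $B$ contains $W$, say with $\partial B\subset S_1$. All other components of $\partial W$ lie in $B$, so they are spheres, and they bound disjoint balls outside $W$. Thus $B$ is unique, and so $G$-invariant. The noncyclic group $G$ acts linearly on $B$, and only the center has a noncyclic stabilizer. A ball bounded by a sphere of $S_2$ has a noncyclic stabilizer, so it contains the center and is $G$-invariant. Therefore $(p_1,q_1,d)$ and $(p_2,q_2,d)$ agree up to order, a contradiction. So all these balls lie outside $W$.

If $\partial W$ consists of spheres, then $X$ is a union of balls and 1-handles, and we are done. Otherwise let $S_2$ consist of tori, so that its triple is $(2,3,6)$, $(2,4,4)$ or $(3,3,3)$. Two different such triples with a common entry $d$ would give the signature $(3,4,4,6)$ or $(2,3,3,6)$. So $S_1$ consists of spheres. Filling them with their balls gives a connected submanifold $W'\subset\T^3$ bounded by incompressible tori, whence $W'\cong\T^2\times[0,1]$.

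Now $P$ preserves a plane, so it is not cubic. By Proposition \ref{pro:point} the signature is $(2,2,2,q)$, and therefore $p_1=q_1=2$. Each ball thus has stabilizer $D_d$ and meets exactly two of the 2-handles, at the ends of its $d$-fold axis. Together with these handles it is a regular neighborhood of a proper arc in $W'$ which is fixed by a rotation.

A finite group acting on $\T^2\times[0,1]$ preserves some product structure \cite[Theorem 8.1]{MS}, and the fixed arcs above are fibers of it. Their exterior $Y$ is therefore the product of a punctured torus and an interval, which is a handlebody.
\end{proof}

\begin{proposition}\label{pro:rigid}
The actions with signature $(2,2,2,4)$, $(2,2,2,6)$ or $(2,2,3,4)$ are as stated in Theorem \ref{thm:class}.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:shape} and \ref{lem:handlebody}, $\Sigma/G$ bounds a regular neighborhood of a singular edge $e$. The action is determined up to conjugacy by $\Gamma$, $e$ and $T$.

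Suppose that $P=S_4$. Then $\Gamma$ contains a rotation of order $4$, so Lemma \ref{lem:edges} applies. For signature $(2,2,2,4)$ we get $\Gamma=\GI$, and the two possible edges are the cores of the two sides of one surface in Example \ref{ex:cubic}. For signature $(2,2,3,4)$ we get $\Gamma=\GF$, and the four possible edges form two such pairs. These pairs are exchanged by the reflection $x\mapsto2-x$, which normalizes $\GF$ and $T$. In both cases $T$ is determined by $j=m/k$. Hence the actions of Example \ref{ex:cubic} are the only ones.

Otherwise $P=D_q$ and the signature is $(2,2,2,q)$, with $q=4$ or $6$. If $e$ has index $d$, its ends have types $(2,q,d)$ and $(2,2,d)$. Their groups embed in $P$, so $d=2$. Lift $e$ to a segment $[0,v]$ such that the stabilizer of $0$ is $P$. Then $v$ is horizontal, and its stabilizer is generated by the half-turn about the segment and a vertical half-turn.

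The two stabilizers generate the image $H$ of $\pi_1(\Sigma/G)$ in $\Gamma$. So $H$ is generated by $P$ and the translation by $2v$, and $M=H\cap L$ is generated by the $P$-orbit of $2v$. The component $N=H\cdot[0,v]$ of the preimage of $e$ is the square or triangular grid with vertex set $M$. If $t\in L$ is horizontal, then the component $N+t$ meets $N$. So it equals $N$, and $t\in M$.

Consequently the horizontal vectors of $T$ form the lattice $T'=M\cap T$. It has index $j$ in $M$, and is determined by $j$. After rescaling the vertical coordinate, $T=T'\oplus\Z(c,1)$ for some horizontal $c$. Let $\rho$ be the rotation by $2\pi/q$. Invariance of $T$ gives $(\rho-1)c\in T'$. For $q=6$ this forces $c\in T'$. For $q=4$, either $c\in T'$ or $c$ is the center of a square of $T'$.

Since $\Gamma=(M+T)\rtimes P$, the action is one of those in Example \ref{ex:plane}. The two choices for $q=4$ are not conjugate: only in the first is $H_1(\T^3)=T$ the sum of the $(+1)$- and $(-1)$-eigenlattices of $\rho^2$.
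\end{proof}

The next proof imitates the extension of the hyperelliptic involution over a Heegaard splitting of genus two.

\begin{proposition}\label{pro:index}
The unknotted actions with signature $(2,2,3,3)$ are exactly the restrictions of unknotted actions of order $12m$ to subgroups of index two. They exist exactly for $m=2n^3,4n^3,8n^3$.
\end{proposition}

\begin{proof}
In an action with signature $(2,2,2,3)$, a subgroup of index two gives a double covering branched over two cone points of index $2$. So it has signature $(2,2,3,3)$. If the action is unknotted, then $P=S_4$, and the preimage of $A_4$ is such a subgroup. This gives existence for the stated $m$.

Conversely, let $\mathcal F=\Sigma/G$ have signature $(2,2,3,3)$, with $\Sigma$ unknotted. Each model in Lemma \ref{lem:shape} has three half-turns preserving its singular set, and they induce the three double transpositions of the cone points. So each side of $\mathcal F$ has an orientation-preserving orbifold involution which exchanges the two points of index $2$ and exchanges the two points of index $3$.

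For each conformal structure on $\mathcal F$ there is exactly one M\"obius involution inducing this permutation, and it depends smoothly on the structure. Each of our two involutions preserves some conformal structure on $\mathcal F$. A path of conformal structures therefore joins their restrictions through involutions. Inserting this path in a collar of $\mathcal F$ gives an involution of $\R^3/\Gamma$ which preserves the orientation, $\mathcal F$ and its two sides.

Its lifts to $\R^3$, together with $\Gamma$, form a group $\hat\Gamma$ containing $\Gamma$ with index two. The translation lattice $L$ is characteristic in $\Gamma$. Since $P$ is cubic, Lemma \ref{lem:lattice}(1) shows that $T$ is characteristic too. So $\hat\Gamma/T$ gives an oriented action on $(\T^3,\Sigma)$ of order $12m$.
\end{proof}

For the knotted case we use local knotting, as in \cite[\S2]{WWZZ1}.

\begin{proposition}\label{pro:infinite}
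If $m$ is $a^2+ab+b^2$, $2n^3$, $4n^3$ or $8n^3$, there are infinitely many conjugacy classes of knotted actions with signature $(2,2,3,3)$.
\end{proposition}

\begin{proof}
For $m=a^2+ab+b^2$, take the hexagonal net $N$ of Example \ref{ex:plane} with $P=C_6$. For the other values, take the connected trivalent net $N\subset\R^3$ with group I$4_132$ from \cite[\S3]{BRWW}. It yields an action of order $12m$, and we pass to the subgroup with point group $A_4$. In both cases $|G|=6m$, the signature is $(2,2,3,3)$, and $\Sigma$ bounds a regular neighborhood of the image of $N$. A vertex stabilizer is $C_3$, permuting the three incident edges, so a generic point of an edge has trivial stabilizer.

The net $N$ is not a tree, since $\Z^2$ acts freely on it. Choose a generic point on a cycle of $N$. Tie $i$ trefoils in the graph near this point, and do the same equivariantly along its orbit. The boundary of a regular neighborhood of the new graph carries an action with the same genus and signature.

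Let $X_i$ be the exterior of the new graph in $\T^3$. It is irreducible, since the graph is connected and lies in no ball. It is obtained from $X_0$ by attaching $i|G|$ trefoil exteriors along meridional annuli. The meridians have infinite order in $\pi_1(X_0)$, because their lifts to $\R^3$ link cycles in the preimage of the graph. So the trefoil groups inject into $\pi_1(X_i)$.

For $i>0$ it follows that $X_i$ is not a handlebody, and that it contains $i|G|$ disjoint, pairwise non-parallel incompressible tori. By Kneser--Haken finiteness \cite{He}, the number of such tori in a fixed compact irreducible 3-manifold is bounded. So the $X_i$ represent infinitely many diffeomorphism types.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:class} and \ref{thm:max}]
Proposition \ref{pro:point} gives the five signatures, and shows that no other $m$ occurs in the last row. The first row is \cite[Theorem 1.3]{WZ}. The other rows follow from Propositions \ref{pro:rigid}, \ref{pro:index} and \ref{pro:infinite}. This proves Theorem \ref{thm:class}. Together with the actions of order $4m$ in Example \ref{ex:plane}, it gives Theorem \ref{thm:max}.
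\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
Finitely many quadratic and cubic polynomials take $O(\sqrt x)$ values in $[1,x]$ at integers. Every prime $p\equiv1\pmod3$ has the form $a^2+ab+b^2$, and there are asymptotically $x/(2\log x)$ such primes up to $x$. This proves the second assertion.

If a prime $p\equiv2\pmod 3$ divides $a^2+ab+b^2$, then so does $p^2$. Hence the numbers of this form have upper density at most $\prod_{p\equiv2\,(3)}(1-p^{-1}+p^{-2})=0$. The other families in Theorem \ref{thm:max} clearly have density zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:minimal}]
For signature $(2,2,2,3)$ this is \cite[Corollary 1.4]{WZ}, and Proposition \ref{pro:index} then gives it for $(2,2,3,3)$.

Schoen's surfaces I-WP and F-RD are connected, embedded, triply periodic minimal surfaces \cite{Sc,Ka}. They and their sides are invariant under $\GI$ and $\GF$ respectively, and their quotients by $\LI$ and $\LF$ have genus $4$ and $6$. Their quotients by the invariant sublattices therefore give actions with $(P,k)=(S_4,3)$ and $(S_4,5)$, for all values of $m$ in Example \ref{ex:cubic}. The uniqueness proved in Proposition \ref{pro:rigid} completes the argument.
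\end{proof}

\section{Restrict to Heegaard surfaces}\label{sec:Heegaard}

\begin{lemma}\label{lem:realize}
There are unknotted oriented actions with

(1) $m=kj$ and $|G|=12j$, for every odd $k\geq3$ and every $j\geq1$;

(2) $m=kn^3$ and $|G|=24n^3$, for every $k\neq1,7$ prime to $6$ and every $n$.
\end{lemma}

\begin{proof}
We use Example \ref{ex:Coxeter}, taking $\gamma$ to be the boundary of a thin neighborhood in $\partial Q$ of a tree. All curves below meet every face. A crossing of $\gamma$ with an edge of index $q$ may be replaced by a zigzag with three crossings. By \eqref{eq:curve} this increases $k$ by $|P|(1-1/q)$.

(1) Let $Q$ be the right prism over the triangle with angles $\pi/2,\pi/3,\pi/6$. Then $P=D_6$, and $L$ is the sum of a horizontal and a vertical lattice. So $L$ has invariant sublattices of every index $j$.

First take the tree formed by a vertical edge and an adjacent bottom edge, whose other end lies on the vertical edge of index $q$. The signature is $(2,2,2,2,q)$. This gives $k=3$ for $q=2$, and $k=5$ for $q=6$.

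Next take the bottom edge joining the vertical edges of indices $2$ and $3$, together with the vertical segment from its midpoint to the top of $Q$. The signature is $(2,2,2,2,2,3)$, and $k=7$. Zigzags at an edge of index $2$ add multiples of $6$ to $k$, which proves (1).

(2) Here $P=S_4$ and we take $T=nL$. Example \ref{ex:cubic} gives $k=5$ with $Q=\Delta'$. With $Q=\Delta$, the segments $v_0u'$ and $v_1u$ give the signatures $(2,2,2,3,4)$ and $(2,2,3,3,4)$, that is, $k=11$ and $k=13$. Zigzags at edges of indices $2$ and $4$ add $12$ and $18$. This yields every $k$ prime to $6$ except $1$, $7$ and $19$.

For $k=19$, take the union of $v_1v_2$, a segment from $v_1$ to an interior point of $v_0u$, and the image of this segment under $\tau$. The signature is $(2,2,3,3,3,3,4,4)$, so $k=38$ for $\GP$. The curve and its spanning disk can be chosen $\tau$-invariant, and $\tau$ preserves the two sides. So the splitting descends to a splitting of $\R^3/\GI$ into handlebody orbifolds, with $k=19$.
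\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Heegaard}]
(1) By Theorem \ref{thm:class} it suffices to find an unknotted oriented action of order $4m$. For even $m$ use Example \ref{ex:level}. For $3\mid m$ use Lemma \ref{lem:realize}(1) with $k=3$.

(2) The lower bound is Lemma \ref{lem:realize}. For the upper bound, consider any unknotted oriented action. The quotients of the two handlebodies by the free action of $L/T$ are handlebodies. So $\bS$ is a Heegaard surface of a 3-torus, and $k\geq2$. Since $k\mid m$, we have $k\geq p$. If $P\neq S_4$, then $|P|\leq12$, and $|G|\leq12m/p$ by \eqref{eq:order}.

If $P=S_4$, then the odd number $j$ is a cube $n^3$, and $|G|=24n^3$. It remains to exclude $k=7$. Suppose that $\Sigma/G$ has genus $h$ and $r_q$ cone points of index $q$. For $k=7$ the Riemann--Hurwitz formula reads
\[24h+6r_2+8r_3+9r_4=31.\]
The only solution is $h=0$ with signature $(2,3,3,4)$. Then $\Gamma$ contains a rotation of order $4$, and by Lemma \ref{lem:shape} there is a singular edge with this signature. Lemma \ref{lem:edges} shows that there is none.
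\end{proof}

\section{Drop the orientations}\label{sec:general}
The parity statement in the next lemma goes back to \cite{BW}.

\begin{lemma}\label{lem:onesided}
Let $\Pi\subset\T^3$ be a closed connected non-orientable surface, with dual class $w\in H^1(\T^3;\Z/2)$. Then $w\neq0$, $\chi(\Pi)$ is even, and the image of $\pi_1(\Pi)$ in $\pi_1(\T^3)$ has rank $3$.
\end{lemma}

\begin{proof}
The class $w$ restricts to $w_1(\Pi)\neq0$. Modulo $2$ we have $\chi(\Pi)=w_1^2[\Pi]=w^3[\T^3]$. This is zero, because classes of degree one on a torus have square zero. If the rank were less than $3$, then $\Pi$ would lift to a covering space $\T^2\times\R$. That space embeds in $\R^3$, which contains no closed non-orientable surface.
\end{proof}

\begin{lemma}\label{lem:genustwo}
Suppose that $G$ preserves the orientation of $\T^3$ or that of $\Sigma$. Suppose also that $L$ contains all translations of $\Gamma$, that $P$ is not cubic and contains no $C_2^3$, and that $k=1$.

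(1) If $|P|=6$, then $m=a^2+ab+b^2$.

(2) If $|P|=12$, then $m=n^2$ or $3n^2$.

(3) If $|P|=8$, then $m=n^2$ or $2n^2$.
\end{lemma}

\begin{proof}
Here $m=j$ and $\bS$ has genus $2$. Recall that the quotient of a closed surface by an orientation-preserving abelian group never has exactly one cone point.

In (1) and (2), $P$ contains a rotation of order $3$ about the vertical axis, and this rotation preserves the orientation of $\bS$. By Riemann--Hurwitz the quotient is a sphere with four cone points. So $M$ is horizontal by Lemma \ref{lem:horizontal}. Lemma \ref{lem:lattice} now gives (1). It also gives (2) if some element of $P$ acts on the horizontal plane as a reflection.

In the remaining case of (2) we have $P=\langle\rho\rangle\times\langle s\rangle$, where $\rho$ is the rotation by $\pi/3$ and $s$ is the reflection $z\mapsto-z$. We show that this is impossible. For $v\in L$, the vector $(1-\rho+\rho^2)v$ is the vertical part of $v$. So $\R^3/L$ is the product of a horizontal torus and a vertical circle. On the horizontal torus $s$ acts as a translation commuting with $\rho$. This translation is trivial, because $\rho-1$ is an automorphism of the horizontal lattice.

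Thus $s$ fixes two tori and exchanges the two components of their complement. The connected invariant surface $\bS$ must contain a fixed point of $s$. By hypothesis $s$ preserves the orientation of $\bS$, so the tangent plane at this point is horizontal, and $s$ is the identity on it. Having finite order, $s$ is then the identity on $\bS$. This contradicts faithfulness.

In (3), $P$ is isomorphic to $D_4$ or $C_4\times C_2$. The second group is not contained in $SO(3)$, so it would preserve the orientation of $\bS$. Its signature would then be $(2,2,2,4)$ or $(4,4,4)$. This is impossible, because its elements of order $4$ form the complement of a subgroup of index two, and so the number of indices $4$ must be even. Hence $P\cong D_4$. Let $\rho\in P$ have order $4$, so that $\rho^2$ is the vertical half-turn.

We claim that $\rho^2$ has six fixed points on $\bS$. If $\rho$ preserves the orientation of $\bS$, then $\langle\rho\rangle$ has signature $(2,2,4,4)$ by Riemann--Hurwitz, and the claim follows. Otherwise the orientation-preserving subgroup of $P$ is a four-group. Each of its involutions has $2$ or $6$ fixed points, and by Riemann--Hurwitz the total is $2$ or $10$. So the numbers are $2,2,6$. The two involutions other than $\rho^2$ are conjugate in $P$, and the claim follows again.

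Thus $\bS/\langle\rho^2\rangle$ is a sphere, and $M$ is horizontal. Every nontrivial normal subgroup of $P$ contains $\rho^2$, so $P$ acts faithfully on the horizontal plane. Lemma \ref{lem:lattice}(3) gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(1)]
Let $f(m)$ be the value asserted for $E^+(\Sigma_g)$. Note that $f(m)\geq E^+_+(\Sigma_g)$ for all $m$, and that $f(m)\geq8m$ for even $m$.

We have $E(\Sigma_g)\geq2f(m)$. For odd $m$ this follows from Examples \ref{ex:plane} and \ref{ex:cubic}, with the reflections adjoined. For even $m$ it follows from Examples \ref{ex:plane} and \ref{ex:level}. Also $E\leq2E^+$ and $E\leq2E_+$. It therefore suffices to show that $|G|\leq f(m)$ whenever $G$ preserves the orientation of $\T^3$ or that of $\Sigma$. Suppose instead that $|G|>f(m)$.

Assume first that some translation reverses the orientation of $\Sigma$. Then $G$ preserves the orientation of $\T^3$, and $\bS$ double covers a non-orientable surface of Euler characteristic $-k$ in a 3-torus. By Lemma \ref{lem:onesided}, $k$ is even and $M$ has rank $3$. So $m$ is even and $|G|>8m$. The oriented subgroup of index two has order greater than $4m$, and has the same $k$ and $M$. By Proposition \ref{pro:point} its point group is cubic, and $k=2$ or $4$. Hence $m$ has the form $2n^3$, $4n^3$ or $8n^3$, and $|G|\leq24m=f(m)$, a contradiction.

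So $L$ contains all translations. By \eqref{eq:order} we have $|P|>4k$, and $|P|>8k$ if $m$ is even.

If $k$ is odd, then $P$ contains no $C_2^3$. Indeed, such a subgroup does not lie in $SO(3)$, so it would preserve the orientation of $\bS$. Its point stabilizers would be cyclic, so all its orbits would have size $4$ or $8$. Then $4$ would divide $\chi(\bS)=-2k$.

Up to isomorphism, the point groups of order greater than $12$ are $D_4\times C_2$, $D_6\times C_2$ and the cubic groups $A_4\times C_2$, $S_4$, $S_4\times C_2$ \cite{Ha}. All of them except $S_4$ contain $C_2^3$. There are now four cases.

{\it $P$ is cubic and $k$ is even.} Then $48>8k$, so $k=2$ or $4$. By Lemma \ref{lem:lattice}, $m$ has the form $2n^3$, $4n^3$ or $8n^3$. Hence $|G|\leq24m=f(m)$.

{\it $P$ is cubic and $k$ is odd.} Then $|P|\leq24$, so $k\leq5$. The subgroup $A_4$ has no subgroup of index two, so its action on $(\R^3/L,\bS)$ is oriented, and Proposition \ref{pro:point} excludes $k=1$. Hence $|G|\leq24m/k\leq8m$, so $m$ is odd. Therefore $m=kn^3$ with $k=3$ or $5$, and $f(m)\geq24m/k\geq|G|$.

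{\it $P$ is not cubic and $k$ is even.} Then $k=2$ and $P\cong D_6\times C_2$. This group does not lie in $SO(3)$, so it preserves the orientation of $\bS$. Since $2k/|P|=1/6$, the quotient $\bS/P$ is a sphere, with three cone points or with signature $(2,2,2,3)$. But $P$ maps onto $C_2^3$, which requires four even indices.

{\it $P$ is not cubic and $k$ is odd.} Then $4k<|P|\leq12$, so $k=1$ and $|P|\in\{6,8,12\}$. Lemma \ref{lem:genustwo} and Theorem \ref{thm:max} give $|G|=|P|m\leq E^+_+(\Sigma_g)\leq f(m)$.

Each case yields a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(2)]
Put $m=g-2$. For the lower bounds we use Schwarz's D surface \cite{Sc}. It is a connected embedded surface in $\R^3$ with space group Pn$\bar3$m, whose point group has order $48$. After scaling, its translation lattice is $\LP$, the translations preserving its orientation form $\LF$, and its quotient by $\LF$ has genus $3$.

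If $T\subset\LP$ has index $j$ and $T\not\subset\LF$, the quotient of this surface by $T$ is non-orientable, with $m=2j$. For odd $n$, the lattices $n\LP$ and $2n\LI$ give actions of order $48j=24m$, with $m=2n^3$ and $8n^3$; these two values were obtained in \cite{BRWW}. The lattice $2\Z\oplus2\Z\oplus2j\Z$ gives order $16j=8m$ for every even $m$.

Since $E\leq2E^+$, it remains to bound $E^+(\Pi_g)$ from above. Let $G$ act on $(\T^3,\Pi)$, where $\Pi=\Pi_g$, preserving the orientation of $\T^3$, and suppose that $|G|>4m$. The boundary $\Sigma$ of a regular neighborhood of $\Pi$ has genus $m+1$, and the action on it is oriented. So $|G|\leq12m$, and we must show that $m=2n^3$ or $8n^3$ with $n$ odd.

Apply Definition \ref{def:data} to $\Sigma$. Then $\bS$ bounds a regular neighborhood of the image $\bar\Pi$ of $\Pi$ in $\R^3/L$, and $\chi(\bar\Pi)=-k$. By Lemma \ref{lem:onesided}, $k$ is even and $M$ has rank $3$. By Proposition \ref{pro:point}, $P$ is cubic and $k=2$ or $4$.

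Let $w:L\to\Z/2$ be the class dual to $\bar\Pi$. It is $P$-invariant. Its restriction to $T$ is dual to $\Pi$, and so is nonzero. Thus $\ker w$ is an invariant sublattice of index two which does not contain $T$. By Lemma \ref{lem:lattice}(1), up to scale the pair $(L,T)$ is
\[(\LI,n\LI),\quad(\LP,n\LP)\quad\text{or}\quad(\LP,2n\LI),\qquad\text{with $n$ odd}.\]
So $j=n^3$ or $4n^3$ with $n$ odd, and it only remains to exclude $k=4$.

If $k=4$, then $P=S_4$ and the signature is $(2,2,3,3)$. There are $16$ points of $\bS$ with stabilizer of order $3$, shared equally by four conjugate subgroups. So an element $r\in P$ of order $3$ fixes exactly four points of $\bS$.

On the other hand, $r$ cyclically permutes a basis of $L$. Its fixed set in $\R^3/L$ is therefore a single circle, which represents the sum of the basis vectors. The nonzero invariant class $w$ equals $1$ on each basis vector, and hence on this circle. The circle is transverse to $\bar\Pi$, because the only plane invariant under a rotation of order $3$ is normal to its axis. So it meets $\bar\Pi$ in an odd number of points, and meets $\bS$ in twice that number. This cannot be four.
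\end{proof}

\section{An example}\label{sec:example}
The first genus for which the third row of Theorem \ref{thm:max} gives the maximum is $g=8$. In Example \ref{ex:plane}, take the hexagonal tiling with $M=\Z[\omega]$, where $\omega=e^{2\pi i/3}$, and let $T'=(2-\omega)M$. This sublattice has index $7$. The graph $N/T'$ is the Heawood graph, with $14$ vertices and $21$ edges, lying in a horizontal torus. The boundary of its regular neighborhood has genus $8$ and is invariant under $C_7\rtimes C_6$.

So $E^+_+(\Sigma_8)=42$, and the horizontal reflection gives $E(\Sigma_8)=84$. A Heegaard surface of the same genus admits no oriented action of order greater than $12$. The values for small genus are as follows.
\[\begin{array}{c|ccccccccccc}
g&2&3&4&5&6&7&8&9&10&11&12\\ \hline
E^+_+(\Sigma_g)&12&24&36&48&24&48&42&96&108&40&44\\
E(\Sigma_g)&24&96&72&192&48&96&84&384&216&160&88\\
U(g-1)&-&24&24&48&24&48&12&96&36&40&24
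\end{array}\]

\end{document}
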